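\documentclass[preprint,1p,11pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\begin{frontmatter}

\title{Sigma-Delta modulators as time encoding machines: The accuracy of consistent reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consistent reconstruction decodes the output of a Sigma-Delta modulator by any band-limited signal which could have produced it. Thao and Vetterli conjectured in 1994 that its mean square error is of order $\lambda^{-2n-2}$, where $n$ is the order of the modulator and $\lambda$ the oversampling ratio. We prove this for non-overloaded modulators of every order, both for random band-limited signals and for random trigonometric polynomials of degree at least three. For the former we also show that no decoder does better, and we identify a universal limit law for the error. Finally, without any randomness, we prove that the one-bit first-order modulator determines every non-constant band-limited signal locally up to $O(\lambda^{-3/2})$. The proofs treat the modulator as a non-uniform sampling device, in the manner of the time encoding machines of Gontier and Vetterli.
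\end{abstract}

\end{frontmatter}

\section{Introduction}

The output of a Sigma-Delta modulator can be decoded in two ways. The classical way regards it as the input plus a high-pass noise, which a linear filter then removes. For a modulator of order $n$ running at $\lambda$ times the Nyquist rate, the resulting error is $O(\lambda^{-n})$ for every admissible input \cite{DD}. The white noise model of the quantizer predicts $\lambda^{-n-1/2}$.

The second way regards each output symbol as a constraint on the input, and returns any band-limited signal which meets all the constraints. This is \textit{consistent reconstruction}. Guided by simulations and by a model of the quantization error, Thao and Vetterli \cite{TV94} proposed that its mean square error is $O(\lambda^{-2n-2})$, a gain of 3\,dB per octave over linear filtering; see also \cite{HZ}. For periodic inputs, no decoder can improve on this order \cite{Thao,TV96}. To our knowledge, the upper bound has remained a conjecture for time-varying inputs, even when $n=1$.

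Rigorous results are available in neighbouring situations. They concern quantizers without feedback \cite{TV94b,CV}, constant inputs \cite{HIZ,GLV}, and models in which the quantization errors are replaced by independent random variables \cite{RG,PW}. For the first-order modulator and an individual signal, G\"unt\"urk \cite{Gun} obtained $O(\lambda^{-4/3+\varepsilon})$ by linear filtering. Recent work treats the stability of modulators \cite{JKL} and the quantization of firing times \cite{NKE}.

Where should the additional accuracy come from? Gontier and Vetterli \cite{GV}, extending \cite{LT}, viewed a time encoding machine as a non-uniform sampler whose sampling times are selected by the signal. Such a machine is invertible as soon as these times are dense enough. A Sigma-Delta modulator is driven by a clock, so that its output times carry little information. However, its state occasionally comes very close to an end of its range. At those times, the state of any other signal with the same output is tightly constrained on one side. We use these near-hits as the sampling times, and the problem becomes one of density.

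This gives three kinds of results. For the one-bit first-order modulator, the error is $O(\lambda^{-3/2})$ for every non-constant signal (Theorem~\ref{th:every}). For every order, it is $O(\lambda^{-n-1})$ in all moments for random band-limited signals (Theorem~\ref{th:random}), and in mean square for random trigonometric polynomials of degree at least three (Theorem~\ref{th:periodic}). This order is optimal, and the rescaled error has a limit law which does not depend on the input (Theorems~\ref{th:lower} and~\ref{th:limit}). For degrees one and two we obtain the conjectured order in probability only, and we do not treat overloaded quantizers.

Section 2 introduces the modulators and their consistent signals. Section 3 recalls the sampling inequality. Section 4 relates the error to near-hits and proves the upper bounds on the real line. Periodic signals are the subject of Section 5, and optimality that of Section 6. Section 7 lists the remaining questions.

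\section{Sigma-Delta Modulators}

We write $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. Let $B$ be the space of real functions of at most polynomial growth whose spectrum lies in $[-\pi,\pi]$. These functions are entire, and $B$ is closed under differentiation and integration. We fix $n\ge1$, assume $\lambda\ge\max(20,n)$, and set
\[
\Delta u_k=u_k-u_{k-1},\qquad \Delta_\lambda F(t)=F(t)-F(t-1/\lambda).
\]
The positive constants $c,C$ may change from line to line, and never depend on $\lambda$.

\begin{definition}
The \textit{modulator of order $n$} with initial state $(u_{1-n},\dots,u_0)\in[0,1)^n$ maps $f$ to the sequence of integers $q$ determined by
\begin{equation}\label{eq:mod}
\Delta^n u_k=f(k/\lambda)-q_k,\qquad u_k\in[0,1),\qquad k\in\Z .
\end{equation}
\end{definition}

The recursion can be solved uniquely in both directions. Let $Sf$ be the sequence which vanishes at $k=1-n,\dots,0$ and satisfies $\Delta^n(Sf)_k=f(k/\lambda)$. Then
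\begin{equation}\label{eq:state}
u_k\equiv p_k+(Sf)_k \pmod 1,
\end{equation}
where $p$ depends only on the initial state.

\subsection{Multi-loop and multi-stage modulators}

Suppose that $0\le f\le1$. For $n=1$ we have $q_k\in\{0,1\}$, and \eqref{eq:mod} is the one-bit modulator, that is, an integrate-and-fire machine which may only fire on a clock. For general $n$, it is the $n$-loop modulator with a non-overloaded quantizer having $2^n$ levels.

The definition also covers cascades of one-bit loops. Let $u^0_k=f(k/\lambda)$ and $\Delta u^j=u^{j-1}-b^j$ for $1\le j\le n$, with $u^j_k\in[0,1)$ and $b^j_k\in\{0,1\}$. Then $u=u^n$ satisfies \eqref{eq:mod} with $q=\sum_j\Delta^{j-1}b^j$. Our upper bounds therefore apply to such cascades as well.

\subsection{Consistent signals}

\begin{definition}
A function $g\in B$ is \textit{consistent} with $q$ if $\Delta^nu'_k=g(k/\lambda)-q_k$ for some sequence $u'$ with values in $[0,1]$. For an input $f\in B$ with output $q$, we set
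\[
e_\lambda(t)=\sup\{|f(t)-g(t)| : g\text{ is consistent with }q\}.
\]
\end{definition}

The consistent signals form a convex set which contains $f$. Neither the state nor its initial value is needed to describe this set.

\begin{lemma}\label{le:D}
A function $g$ is consistent with the output of $f$ if and only if $g-f=\Delta_\lambda^nD$ for some $D\in B$ such that
\begin{equation}\label{eq:box}
-u_k\le D(k/\lambda)\le 1-u_k\qquad\text{for all }k .
\end{equation}
\end{lemma}

\begin{proof}
Given $D$, take $u'_k=u_k+D(k/\lambda)$. Conversely, let $g$ be consistent and let $H\in B$ satisfy $H^{(n)}=g-f$. The function $(i\omega/(1-e^{-i\omega/\lambda}))^n$ is smooth on $[-2\pi,2\pi]$. Choose a real Schwartz function $\chi$ whose Fourier transform agrees with it near $[-\pi,\pi]$. Then $D_0=\chi*H$ belongs to $B$ and $\Delta_\lambda^nD_0=g-f$. The sequence $u'_k-u_k-D_0(k/\lambda)$ has vanishing $n$-th difference, so it is a polynomial in $k/\lambda$ of degree less than $n$. Adding this polynomial to $D_0$ gives $D$.
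\end{proof}

\section{Non-Uniform Sampling}

The first lemma is the argument of Gr\"ochenig \cite{Gro}, on which the invertibility theorem of \cite{GV} rests. It uses Wirtinger's inequality: if $E\in H^1(a,b)$ vanishes at $a$ or at $b$, then $\|E\|_{L^2}\le\frac2\pi(b-a)\|E'\|_{L^2}$.

\begin{lemma}\label{le:samp}
Let $\Omega$ be $\R$ or a bounded interval, divided into closed intervals $I_i$ of length $\tau$. Let $E\in H^1(\Omega)$ satisfy $\|E'\|_{L^2}\le\sigma\|E\|_{L^2}$, where $\tau\sigma\le\pi/4$. Then, for any points $t_i\in I_i$,
\[
\|E\|_{L^2}^2\le4\tau\sum_i|E(t_i)|^2 .
\]
\end{lemma}

\begin{proof}
Let $V$ be equal to $E(t_i)$ on $I_i$. Wirtinger's inequality on both sides of each $t_i$ gives
\[
\|E-V\|_{L^2}\le\frac{2\tau}\pi\|E'\|_{L^2}\le\frac12\|E\|_{L^2}.
\]
Hence $\|E\|_{L^2}\le2\|V\|_{L^2}$.
\end{proof}

If $E\in L^2(\R)$ has spectrum in $[-5\pi,5\pi]$, Plancherel's theorem and the Cauchy--Schwarz inequality give
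\begin{equation}\label{eq:bern}
\|E'\|_{L^2}\le5\pi\|E\|_{L^2},\qquad |E^{(r)}(z)|\le C_re^{5\pi|\operatorname{Im}z|}\|E\|_{L^2}.
\end{equation}
On the real line we therefore use the \textit{windows} $I_i=[i/20,(i+1)/20]$, $i\in\Z$. As usual in sampling theory, a multiplier localizes the inequality.

\begin{lemma}\label{le:loc}
Let $D\in B$, and suppose that each window $I_i$ contains a point where $|D|\le\delta_i$. For every Schwartz function $w$ with spectrum in $[-4\pi,4\pi]$,
\begin{equation}\label{eq:weighted}
\|wD\|_{L^2}^2\le\sum_i\delta_i^2\sup_{I_i}|w|^2 .
\end{equation}
Moreover, for all $r\ge0$ and $t\in\R$,
\begin{equation}\label{eq:point}
|D^{(r)}(t)|\le C_r\sum_i\delta_i\,(1+|t-i/20|)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{le:samp} applied to $E=wD$ gives \eqref{eq:weighted}. Now take $w=w_0(\cdot-t)$, where $w_0$ is fixed and $w_0(0)=1$. The right side of \eqref{eq:weighted} is at most a constant times the square of the sum in \eqref{eq:point}. It remains to differentiate $D=E/w$ at $t$ and to use \eqref{eq:bern}.
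\end{proof}

\section{Consistent Reconstruction of Band-Limited Signals}

\subsection{General analysis}

We measure how closely the state approaches both ends of its range during an interval $I$ by
\[
\delta(I)=\max\Big\{\min_{k/\lambda\in I}u_k,\ \min_{k/\lambda\in I}(1-u_k)\Big\}\le1 .
\]

\begin{lemma}\label{le:cross}
If $D$ is real, continuous and satisfies \eqref{eq:box}, then $I$ contains a point where $|D|\le\delta(I)$.
\end{lemma}

\begin{proof}
By \eqref{eq:box}, $D\ge-\delta(I)$ at one point of $I$ and $D\le\delta(I)$ at another. The intermediate value theorem concludes.
\end{proof}

Since $|\Delta^n_\lambda D(t)|\le\lambda^{-n}\sup_{[t-n/\lambda,t]}|D^{(n)}|$, Lemmas \ref{le:D}, \ref{le:loc} and \ref{le:cross} give
\begin{equation}\label{eq:main}
e_\lambda(t)\le C\lambda^{-n}\sum_i\delta(I_i)\,(1+|t-i/20|)^{-2}.
\end{equation}
The trivial bound $\delta\le1$ yields $e_\lambda\le C\lambda^{-n}$, the classical rate. Any further gain must come from the density of near-hits, which we now estimate in two different ways.

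\subsection{Every signal, first order}

In this subsection $n=1$ and $0\le f\le1$. Bernstein's inequality gives $|f'|\le\pi/2$ and $|f''|<5$. When $f$ passes through a rational level, the state drifts slowly along an arithmetic progression of times. The next lemma exploits this, following the idea of Bambah and Chowla \cite{BC} for gaps between sums of two squares.

\begin{lemma}\label{le:BC}
If $I$ is a window and $\eta=\max_I|f'|>0$, then $\delta(I)\le500\,(\lambda\eta^3)^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $\lambda\eta^3\ge240^2$, since otherwise the bound exceeds $1$. There is an interval $I'\subset I$ of length $\eta/40$ on which $|f'|\ge\eta/2$. The image under $f$ of its left half has length at least $\eta^2/160$. Let $s=\lceil160/\eta^2\rceil\le164/\eta^2$. Then $f(t_1)=a/s$ for some integer $a$ and some $t_1$ in this left half.

Let $k_0=\lceil\lambda t_1\rceil$, and let $R$ be the least multiple of $s$ with $R\ge2\sqrt{\lambda/\eta}$. Our assumption gives $R+1\le3\sqrt{\lambda/\eta}\le\lambda\eta/80$. Hence the times $(k_0+l)/\lambda$, $0\le l\le R$, lie in $I'$. For $1\le l\le R$, the numbers $y_l=f((k_0+l)/\lambda)-a/s$ have a common sign, and
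\[
\frac{\eta l}{2\lambda}\le|y_l|\le\frac{\eta(R+1)}\lambda .
\]
Put $x_j=u_{k_0}+y_1+\dots+y_{js}$ for $0\le j\le R/s$. Then $x_j\equiv u_{k_0+js}\pmod1$. This sequence is monotone, and it moves in total by at least $\eta R^2/(4\lambda)\ge1$. Its steps are at most
\[
\gamma=s\eta(R+1)/\lambda\le492\,(\lambda\eta^3)^{-1/2}.
\]
Two consecutive terms therefore lie in $[m-\gamma,m)$ and $[m,m+\gamma)$ for some integer $m$. This gives $\delta(I)\le\gamma$.
\end{proof}

The estimate deteriorates where $f'$ is small. We compensate for this by building the multiplier out of $f'$.

\begin{theorem}\label{th:every}
Let $n=1$ and let $f\in B$ satisfy $0\le f\le1$. There is an absolute constant $C$ such that, for every initial state and every $t$ with $f'(t)\ne0$,
\[
e_\lambda(t)\le C\,|f'(t)|^{-3}\lambda^{-3/2}.
\]
If $f$ is not constant, then $\sup_{|t|\le T}e_\lambda(t)\le C(f,T)\,\lambda^{-3/2}$ for every $T$.
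\end{theorem}

\begin{proof}
Fix a Schwartz function $w_0\in B$ with $w_0(0)=1$, and let $w=(f')^2w_0(\cdot-t)$. Its spectrum lies in $[-3\pi,3\pi]$. By Lemma \ref{le:BC}, the $i$-th term of \eqref{eq:weighted} with $\delta_i=\delta(I_i)$ is at most $C\lambda^{-1}\sup_{I_i}|w_0(\cdot-t)|^2$. For every $D$ as in Lemma \ref{le:D}, the function $E=wD$ thus satisfies
\begin{equation}\label{eq:E}
\|E\|_{L^2}\le C\lambda^{-1/2}.
\end{equation}

Let $\eta=|f'(t)|$. Within distance $c\eta$ of $t$ we have $|w|\ge\eta^2/8$ and $|w'|\le C\eta$. By \eqref{eq:bern} and \eqref{eq:E}, in this neighbourhood
\[
|D'|=|E'/w-Ew'/w^2|\le C\lambda^{-1/2}\eta^{-3}.
\]
This proves the first claim when $1/\lambda\le c\eta$. In the opposite case it follows from $e_\lambda\le C/\lambda$.

For the second claim, take $t=0$ in the definition of $w$. This is a non-zero entire function which does not depend on $\lambda$. Choose a circle centred at $0$, of radius greater than $T+2$, on which $w$ has no zero. On this circle $|D|\le C(f,T)\lambda^{-1/2}$, by \eqref{eq:bern} and \eqref{eq:E}. Cauchy's formula gives the same bound for $D'$ on $[-T-1,T]$.
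\end{proof}

G\"unt\"urk \cite{Gun} proved the exponent $4/3-\varepsilon$ for linear filtering at points where $f'\ne0$. The white noise model suggests that $3/2-\varepsilon$ should hold there. Theorem \ref{th:every} reaches $3/2$ with a non-linear decoder, and says nothing about the linear one.

Constants have to be excluded. If $f=1/2$, the state alternates between some $a\in[0,1/2)$ and $a+1/2$. Then $D(t)=\frac14-a+\frac14\sin\pi t$ satisfies \eqref{eq:box}, and $\Delta_\lambda D$ is of order $1/\lambda$.

\subsection{Random signals, every order}

\begin{definition}
A \textit{random signal} is a function
\[
f=f_0+\sum_{j\in\Z}\xi_j\varphi_j,\qquad\varphi_j=\varphi(\cdot-j),
\]
where $f_0\in B$ is arbitrary, $\varphi\in B$ is a non-zero Schwartz function, and the $\xi_j$ are independent, with densities bounded by $A/(1+x^2)$ for some $A$.
\end{definition}

Almost surely $|\xi_j|\le j^2$ for large $|j|$, so that $f\in B$. With $f_0=0$ and standard Gaussian coefficients, $f$ is the stationary Gaussian process with spectral density $|\hat\varphi|^2$. With coefficients uniform in a short interval, $f$ is an arbitrarily small perturbation of a prescribed signal $f_0$. No assumption is made on the quantization error.

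We shall show that near-hits in separated intervals behave independently up to second moments. Averaging a pair correlation over parameters is a familiar device, see \cite{RS}. The following condition lets us do it in many intervals at once.

\begin{definition}
Let $K_1,\dots,K_J$ be finite sets of integers. A family of vectors $\Psi_k\in\R^m$ is \textit{$\kappa$-separating} if, for all $k_l,k'_l\in K_l$ and all $\nu_l,\nu_l'\in\Z$,
\begin{equation}\label{eq:sep}
\Big|\sum_{l=1}^J(\nu_l\Psi_{k_l}+\nu'_l\Psi_{k'_l})\Big|_\infty\ge\kappa\max_l\max\Big\{|\nu_l+\nu_l'|,\ |\nu_l|\frac{|k_l-k'_l|}\lambda\Big\}.
\end{equation}
\end{definition}

\begin{lemma}\label{le:void}
Let $\xi\in\R^m$ have a density bounded by $A\prod_j(1+x_j^2)^{-1}$, and let
\[
u_k\equiv p_k+\lambda^n\,\xi\cdot\Psi_k\pmod1
\]
with arbitrary constants $p_k$. Suppose that $\Psi$ is $\kappa$-separating, that $|K_l|\ge\rho\lambda$ for all $l$, and that $\lambda>1/\kappa$. For every interval $\Gamma\subset(0,1)$ of length $\gamma$,
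\[
\Prob\big(u_k\notin\Gamma\text{ for all }k\in K_1\cup\dots\cup K_J\big)\le C(\lambda\gamma)^{-J},
\]
where $C$ depends only on $A,m,J,\kappa$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\theta$ be the $1$-periodic tent function of height $1$ with base $\Gamma$. Its mean is $\gamma/2$, its Fourier coefficients $\theta_\nu$ are summable, and $\sum|\theta_\nu|^2\le\gamma$. Put
\[
Z_l=\sum_{k\in K_l}\big(\theta(u_k)-\gamma/2\big).
\]
On the event in question, $Z_l=-|K_l|\gamma/2$ for every $l$.

Let $W(x)=\operatorname{sinc}^2(x)+\operatorname{sinc}^2(x+\frac12)$, where $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Then $W(x)\ge c/(1+x^2)$, and $\int W(x)e^{2\pi ixy}dx=0$ for $|y|\ge1$. Regarding $Z_l$ as a function of $\xi=x$, we have
\[
\E\prod_lZ_l^2\le C\int_{\R^m}\prod_lZ_l(x)^2\prod_jW(x_j)\,dx .
\]
Expand each factor $Z_l$ in a Fourier series. The resulting terms are indexed by $k_l,k_l'\in K_l$ and non-zero integers $\nu_l,\nu'_l$. Such a term has frequency
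\[
y=\lambda^n\sum_l(\nu_l\Psi_{k_l}+\nu'_l\Psi_{k_l'}),
\]
and its integral vanishes unless $|y|_\infty<1$. By \eqref{eq:sep}, this forces $\nu'_l=-\nu_l$ and $|k_l-k'_l|\le1/\kappa$ for every $l$. Therefore
\[
\E\prod_lZ_l^2\le C\prod_l\Big(|K_l|\,(1+2/\kappa)\sum_\nu|\theta_\nu|^2\Big)\le C\prod_l|K_l|\gamma .
\]
Markov's inequality bounds the probability by $C\prod_l(|K_l|\gamma)^{-1}$.
\end{proof}

To verify \eqref{eq:sep}, write $s_l=k_l/\lambda$ and $s_l'=k'_l/\lambda$. For any function $G$,
\begin{equation}\label{eq:mu}
\sum_l\big(\nu_lG(s_l)+\nu'_lG(s'_l)\big)=\sum_l\Big(\alpha_lG(s'_l)+\beta_l\frac{G(s_l)-G(s'_l)}{s_l-s'_l}\Big),
\end{equation}
where $\alpha_l=\nu_l+\nu'_l$ and $\beta_l=\nu_l(s_l-s'_l)$. The last term is absent if $s_l=s_l'$. We call the functional \eqref{eq:mu} \textit{normalized} once it has been divided by $\max_l\max(|\alpha_l|,|\beta_l|)$.

Consider normalized functionals whose points stay bounded, with points of different indices $l$ at distance at least $\rho$. Any sequence of these has a subsequence converging in the dual of $C^2$ on a compact interval. The limit is a \textit{non-zero} combination of values and first derivatives, at no more than $2J$ points counted with multiplicity.

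We also need functions whose $n$-fold sums decay. Define Schwartz functions $\psi,\Theta_\lambda,\Theta\in B$ by
\[
\hat\psi=(1-e^{-i\omega})^n\hat\varphi,\qquad
\hat\Theta_\lambda=\frac{\hat\psi}{(\lambda(1-e^{-i\omega/\lambda}))^n},\qquad
\hat\Theta=\frac{\hat\psi}{(i\omega)^n}.
\]
Then $\psi(\cdot-j)$ is a fixed linear combination of $\varphi_j,\dots,\varphi_{j+n}$. The $\Theta_\lambda$ are bounded in the Schwartz space and converge there to $\Theta\ne0$. Since $\lambda^n\Delta_\lambda^n\Theta_\lambda=\psi$,
\begin{equation}\label{eq:Spsi}
\lambda^{-n}\big(S\psi(\cdot-j)\big)_k=\Theta_\lambda(k/\lambda-j)-P_{\lambda,j}(k/\lambda).
\end{equation}
Here $P_{\lambda,j}$ is the polynomial of degree less than $n$ which interpolates $\Theta_\lambda(\cdot-j)$ at $(1-n)/\lambda,\dots,0$.

\begin{lemma}\label{le:sep}
Given $J\ge1$ and $\rho>0$, there are $L,\lambda_0,\kappa>0$ with the following property. Let $i\in\Z$ and $\lambda\ge\lambda_0$. Suppose that the sets $K_l/\lambda$ lie within $1/\rho$ of $i$, and at distance at least $\rho$ from one another and from $0$. Then the vectors
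\[
\Psi_k=\big(\lambda^{-n}(S\varphi_j)_k\big)_{|j-i|\le L}
\]
are $\kappa$-separating.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $L,\lambda\to\infty$ and $\kappa\to0$. By \eqref{eq:Spsi}, it provides normalized functionals $\mu$ such that
\[
\mu\big(\Theta_\lambda(\cdot-j)-P_{\lambda,j}\big)\to0
\]
whenever $j-i$ is kept fixed. Along a subsequence, their translates by $-i$ have a non-zero limit, and either $|i|\to\infty$ or $i$ is constant.

In the first case, Newton's interpolation formula shows that the coefficients of $P_{\lambda,j}$ decay faster than any power of $|j|$, uniformly in $\lambda$. Hence $\mu(P_{\lambda,j})\to0$. In the second case, $P_{\lambda,j}$ tends to the Taylor polynomial of $\Theta(\cdot-j)$ at $0$. This changes the limit of $\mu$ by a distribution supported at $0$, whereas that limit is supported away from $0$.

In both cases we obtain a non-zero distribution $\mu'$ with finite support which annihilates all integer translates of $\Theta$. This means that all Fourier coefficients of the function $\hat\Theta(\omega)\,\mu'(e^{i\omega\cdot})$ on $[-\pi,\pi]$ vanish. The second factor is a non-zero entire function, so $\Theta=0$, a contradiction.
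\end{proof}

\begin{theorem}\label{th:random}
Let $n\ge1$, let $f$ be a random signal, and let $1\le p<\infty$. For every initial state and every $t\in\R$,
\[
\E\,e_\lambda(t)^p\le C\lambda^{-p(n+1)},
\]
where $C$ depends only on $n,p,\varphi$ and $A$.
\end{theorem}

\begin{proof}
Fix an integer $J>p$. Divide a window $I$ into $2J+1$ equal intervals, and let $K_l$ consist of the $k$ for which $k/\lambda$ lies in the $2l$-th one. Lemma \ref{le:sep} applies, with $i$ an integer nearest to $I$ and with constants independent of $I$.

Condition on all $\xi_j$ with $|j-i|>L$. By \eqref{eq:state}, the state then has the form required in Lemma \ref{le:void}. Taking $\Gamma=(0,\gamma)$ and $\Gamma=(1-\gamma,1)$, we find
\begin{equation}\label{eq:tail}
\Prob\big(\delta(I)>x/\lambda\big)\le Cx^{-J},\qquad x>0 .
\end{equation}
This is proved for large $\lambda$, and is trivial for bounded $\lambda$ because $\delta\le1$. It follows that $\E\,\delta(I)^p\le C\lambda^{-p}$. Minkowski's inequality in \eqref{eq:main} ends the proof.
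\end{proof}

The case $p=2$ is the rate conjectured in \cite{TV94}, and it holds for the worst consistent signal. By the Borel--Cantelli lemma, we also have $e_\lambda(t)=O(\lambda^{-n-1+\varepsilon})$ almost surely along the integers, for every $t$ and every $\varepsilon>0$.

For quantizers without feedback, the analogous bounds of \cite{TV94b,CV} assume that the signal has enough threshold crossings. In \cite{RG,PW}, near-hits are supplied by independent noise. In Theorem \ref{th:random} they are produced by the deterministic recursion itself.

\section{Periodic case}

We turn to the finite dimensional setting of \cite{TV94}. Let $\mathcal T$ be the space of real trigonometric polynomials of degree at most $M\ge1$ and period $K=2M+1$. We assume that $N=\lambda K$ is an integer. The decoder receives only $q_1,\dots,q_N$, and $g\in\mathcal T$ is called consistent if the defining relation holds for $1\le k\le N$. Finding such a $g$ is a linear program. We write
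\[
e_\lambda=\sup\{\|f-g\|_\infty: g\in\mathcal T\text{ is consistent}\}.
\]

Let $\mathcal W$ be the sum of $\mathcal T$ and the polynomials of degree at most $n$. The operator $\Delta_\lambda^n$ maps $\mathcal W$ onto $\mathcal T$. As in Lemma \ref{le:D}, we thus have $g-f=\Delta_\lambda^nD$, where $D\in\mathcal W$ satisfies \eqref{eq:box} for $1-n\le k\le N$.

The space $\mathcal W$ is finite dimensional and consists of analytic functions. Hence the norm of $L^2(0,K)$ controls on $\mathcal W$ all derivatives on $[-1,K]$. In particular, Lemma \ref{le:samp} applies to some fixed division of $[0,K]$ into intervals $I_i$. With Lemma \ref{le:cross}, we obtain for large $\lambda$
\begin{equation}\label{eq:per}
e_\lambda\le C\lambda^{-n}\max_i\delta(I_i).
\end{equation}

\begin{theorem}\label{th:periodic}
Let $n,M\ge1$. Suppose that the coordinates of $f$ in a basis of $\mathcal T$ have a joint density bounded by $A\prod_j(1+x_j^2)^{-1}$. For every initial state, all large $\lambda$ and all $x>0$,
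\[
\Prob\big(e_\lambda>x\lambda^{-n-1}\big)\le Cx^{-M}.
\]
Consequently,
\[
\E\,e_\lambda^2\le C\lambda^{-2n-2}\quad\text{if }M\ge3,\qquad
\E\,e_\lambda^2\le C\lambda^{-2n-2}\log\lambda\quad\text{if }M=2 .
\]
\end{theorem}

\begin{proof}
In the interior of $I_i$ choose $J=M$ disjoint closed intervals of positive length, and let $K_1,\dots,K_M$ be the corresponding sets of indices. Let $h_1,\dots,h_K$ be the basis and $\Psi_k=(\lambda^{-n}(Sh_j)_k)_j$. We claim that $\Psi$ is $\kappa$-separating for some $\kappa>0$ and all large $\lambda$.

For $h\in\mathcal T$ we have $\lambda^{-n}(Sh)_k=G_\lambda(k/\lambda)$ with $G_\lambda\in\mathcal W$. For $h=1$,
\[
G_\lambda(t)=t(t+1/\lambda)\cdots(t+(n-1)/\lambda)/n!\,.
\]
For $h=e^{i\omega t}$ with $\omega\neq0$, $G_\lambda$ is $(\lambda(1-e^{-i\omega/\lambda}))^{-n}e^{i\omega t}$ minus its interpolating polynomial at the initial times. Thus $G_\lambda$ converges in $\mathcal W$ to the $n$-fold primitive of $h$ which vanishes to order $n$ at $0$. These primitives form a space $\mathcal W_0$ of dimension $K$.

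Suppose that $G\in\mathcal W_0$ has $K$ zeros in $(0,K)$, counted with multiplicity. It then has $K+n$ zeros in $[0,K)$. By Rolle's theorem, $G^{(n)}\in\mathcal T$ has $K=2M+1$ zeros in a period, so $G=0$. Hermite interpolation from $\mathcal W_0$ is therefore always possible at $K$ or fewer nodes of $(0,K)$.

If the claim failed, a limit of normalized functionals \eqref{eq:mu} would annihilate $\mathcal W_0$. This limit is non-zero and involves at most $2M<K$ nodes, so that is impossible.

Lemma \ref{le:void} now gives \eqref{eq:tail} with $J=M$ for each $I_i$, and \eqref{eq:per} gives the tail bound. The moment bounds follow by integration, since $e_\lambda\le C\lambda^{-n}$.
\end{proof}

Every bounded density with compact support is allowed. Together with the lower bound of \cite{Thao,TV96}, the theorem determines the order of the optimal mean square error for $M\ge3$. Some restriction on the degree is needed: for uniformly distributed constant inputs and $n=1$, the optimal mean square error is of order $\lambda^{-3}$ \cite{HIZ,GLV}.

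\section{Optimality}

\subsection{A lower bound for all decoders}

On the real line the decoder sees infinitely many symbols, so the counting of cells in \cite{Thao,TV96} does not apply directly. We use instead a perturbation whose effect on the state is summable.

\begin{theorem}\label{th:lower}
Let $f$ be a random signal and fix the initial state. There is $c>0$ such that, for all large $\lambda$, every $i\in\Z$ and every measurable decoder $q\mapsto g$,
\[
\Prob\big(\|f-g\|_{L^2(i,i+1)}\ge c\lambda^{-n-1}\big)\ge1/2 .
\]
\end{theorem}

\begin{proof}
Choose a unit vector $b\in\R^{n+1}$ such that $\Theta_b=\sum_{r=0}^nb_r\Theta_\lambda(\cdot-i-r)$ vanishes at the $n$ initial times. Put
\[
\psi_b=\sum_{r=0}^nb_r\psi(\cdot-i-r)=\sum_jv_j\varphi_j .
\]
The vector $v$ has bounded entries, at most $2n+1$ of which are non-zero. The translates of $\psi$ are analytic and linearly independent, so $\|\psi_b\|_{L^2(i,i+1)}\ge c_1>0$. Replacing $\xi$ by $\xi+sv$ adds $sa_k$ to $u_k$ modulo $1$, where
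\[
a_k=\lambda^n\Theta_b(k/\lambda),\qquad\sum_k|a_k|\le C\lambda^{n+1}.
\]

We shall use the following observation twice. If an event meets each segment $\{\xi+sv:|s|\le1\}$ in a set of $s$ of measure at most $\gamma$, then its probability is at most $C\gamma$. Indeed, the integrable majorant of the density of the coordinates in the support of $v$ varies by a bounded factor along these segments, and Fubini's theorem applies.

Let $0<\varepsilon<\ell\le1$. Say that there is a \textit{cut at $k$} if $a_k\ne0$ and $\operatorname{dist}(u_k,\Z)\le\ell|a_k|$. For $|k|\le\lambda$, the observation bounds its probability by $C\ell(1+|a_k|)$. For $|k|>\lambda$, Lemma \ref{le:sep} with $J=1$ shows that some $\xi_j$ enters $u_k$ with a coefficient of modulus at least $1$. Then $u_k$ has a bounded density, and the probability is at most $C\ell|a_k|$. Altogether, a cut occurs with probability at most $C\ell\lambda^{n+1}$.

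Let $\mathcal G$ be the event that there is no cut and that the error is less than $c_1\varepsilon/2$. Suppose that $\xi+sv$ and $\xi+s'v$ both lie in $\mathcal G$, with $|s-s'|\le\ell$. They have the same output, so $|s-s'|<\varepsilon$. The observation gives $\Prob(\mathcal G)\le C\varepsilon/\ell$. Choosing $\ell=c_2\lambda^{-n-1}$ and $\varepsilon=c_2\ell$, with $c_2$ small, makes both probabilities less than $1/4$.
\end{proof}

\subsection{The limit law}

Say that a function $D$ \textit{respects} a point $(s,y)$, with $y\ne0$, if $D(s)/y\le1$. Let $\Pi$ be a Poisson process of unit intensity in the plane, and set
\[
Z_t=\sup\{|D^{(n)}(t)|:D\in B\text{ respects every point of }\Pi\}.
\]
The law of $Z_t$ depends only on $n$.

For the rest of the section, we take the initial state to be uniform on $[0,1)^n$ and independent of $f$. The recursion preserves Lebesgue measure on the torus, so every $u_k$ is uniform. Define
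\[
\Pi_\lambda=\{(k/\lambda,-\lambda u_k):k\in\Z\}\cup\{(k/\lambda,\lambda(1-u_k)):k\in\Z\}.
\]
By Lemma \ref{le:D},
\begin{equation}\label{eq:Y}
\lambda^{n+1}e_\lambda(t)=\sup\{|\lambda^n\Delta_\lambda^nD(t)|:D\in B\text{ respects every point of }\Pi_\lambda\}.
\end{equation}

\begin{lemma}\label{le:poisson}
As $\lambda\to\infty$, $\Pi_\lambda$ converges in distribution to $\Pi$.
\end{lemma}

\begin{proof}
By Kallenberg's criterion \cite{Kal}, it suffices that, for every finite union $U$ of bounded rectangles, $\E\,\Pi_\lambda(U)\to|U|$ and $\Prob(\Pi_\lambda(U)=0)\to e^{-|U|}$. The first limit holds because each $u_k$ is uniform.

It allows us to delete vertical strips of small total width from $U$. We may thus assume that $U=\bigcup_{l\le J}T_l\times\Gamma_l$, where the intervals $T_l$ are separated from one another and from $0$, and each $\Gamma_l$ is a finite union of intervals. We may also assume that the areas $m_l=|T_l||\Gamma_l|$ are as small as we wish. The number of points in $T_l\times\Gamma_l$ is
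\[
N_l=\sum_{k/\lambda\in T_l}\theta_l(u_k),
\]
where $\theta_l$ is the indicator of $-\Gamma_l/\lambda$ modulo $1$.

Apply Lemma \ref{le:sep} with $i=0$, and condition on the initial state and on the $\xi_j$ with $|j|>L$. Convolve the density of the remaining coefficients with a Fej\'er kernel. This changes all probabilities by an arbitrarily small amount, uniformly in $\lambda$, and gives a density whose Fourier transform has compact support.

For this density, consider the expectation of a product over $l$ of factors $1$, $N_l$ or $N_l(N_l-1)$. Expand the $\theta_l$ in Fourier series, summed by Fej\'er means. By \eqref{eq:sep}, for large $\lambda$ a factor $N_l$ contributes only its zero frequency. A factor $N_l(N_l-1)$ contributes in addition terms with $\nu'_l=-\nu_l\ne0$, $k_l\ne k_l'$ and $|\nu_l||k_l-k'_l|\le C$. There are $O(\lambda)$ of these, each of size $O(\lambda^{-2})$. The expectation therefore tends to the corresponding product of factors $1$, $m_l$ or $m_l^2$.

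Put $b_l=1-N_l+N_l(N_l-1)/2$. Then $0\le b_l-\mathbf 1_{N_l=0}\le N_l(N_l-1)/2$, and hence
\[
0\le\prod_lb_l-\prod_l\mathbf 1_{N_l=0}\le\sum_l\frac{N_l(N_l-1)}2\prod_{l'\ne l}b_{l'}.
\]
So every limit point of $\Prob(\Pi_\lambda(U)=0)$ is within $\sum_lm_l^2/2$ of $\prod_l(1-m_l+m_l^2/2)$. Letting $\max_lm_l\to0$ gives $e^{-|U|}$.
\end{proof}

\begin{theorem}\label{th:limit}
Let $f$ be a random signal, and let the initial state be uniform and independent of $f$. For every $t$, the variable $\lambda^{n+1}e_\lambda(t)$ converges to $Z_t$ in distribution, together with all its moments. In particular,
\[
\lim_{\lambda\to\infty}\lambda^{2n+2}\,\E\,e_\lambda(t)^2=\E Z_0^2\in(0,\infty),
\]
and this constant depends only on $n$.
\end{theorem}

\begin{proof}
Write $Y_\lambda=\lambda^{n+1}e_\lambda(t)$. We first bound $Y_\lambda$ from above. By \eqref{eq:tail}, the variables
\[
X_\lambda=\lambda\sum_i\delta(I_i)(1+|i/20|)^{-2}
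\]
are tight. By \eqref{eq:point}, every $D$ in \eqref{eq:Y} satisfies $|D(s)|\le CX_\lambda(1+s^2)$ on $\R$. The functions of $B$ obeying a fixed bound of this form are a compact family for locally uniform convergence in $\mathbb C$.

Along any sequence of $\lambda$, pass to a subsequence and use Skorokhod's representation to make $(\Pi_\lambda,X_\lambda)$ converge almost surely. Near-maximizers in \eqref{eq:Y} then have subsequential limits in $B$, and these limits respect $\Pi$. Hence $\limsup Y_\lambda\le Z_t$ in this coupling, and
\begin{equation}\label{eq:up}
\limsup\Prob(Y_\lambda\ge z)\le\Prob(Z_t\ge z).
\end{equation}

For the reverse inequality, we show that $Z_t$ is a supremum over a fixed countable family of Schwartz functions. By translation, it suffices to do so for $t=0$. Let $Z^\sigma$, for $\sigma<1$, be the supremum restricted to spectra in $[-\sigma\pi,\sigma\pi]$. The map $(s,y)\mapsto(\sigma s,y/\sigma)$ preserves area, so $Z^\sigma$ has the law of $\sigma^{n+1}Z_0$. As $\sigma\uparrow1$, it increases to a variable which is at most $Z_0$ and has the same law. This limit is therefore $Z_0$ almost surely.

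Let $D$ respect $\Pi$ and have spectrum in $[-\sigma\pi,\sigma\pi]$. Choose a Schwartz function $m$ with compact spectrum, $0\le m\le1$ and $m(0)=1$. For small $\eta>0$, the function $D_\eta(s)=(1-\eta)m(\eta s)D(s)$ is a Schwartz function in $B$. It satisfies $D_\eta(s)/y\le1-\eta$ on $\Pi$, and $D_\eta^{(n)}(0)\to D^{(n)}(0)$ as $\eta\to0$.

The region $|y|<(1+s^2)^{-1}$ has finite area. Almost surely, all points of $\Pi$ therefore satisfy $|y|\ge c(1+s^2)^{-1}$ for some random $c>0$. Every function close enough to $D_\eta$ in the Schwartz topology thus respects $\Pi$. Consequently, $Z_t$ is unchanged if $D$ is restricted to a countable dense set $\{D_r\}$ of Schwartz functions in $B$. The same bound on the points shows that $Z_t>0$ almost surely.

A function $D_r$ respects a configuration when no point lies strictly between its graph and the axis. This region has a negligible boundary. The expected number of points of $\Pi_\lambda$ in its part $|s|>T$ is at most $\lambda^{-1}\sum_{|k|>\lambda T}|D_r(k/\lambda)|$, which tends to $0$ as $T\to\infty$, uniformly in $\lambda$. By Lemma \ref{le:poisson}, any finite number of these events converge jointly in distribution. Since $\lambda^n\Delta_\lambda^nD_r(t)\to D_r^{(n)}(t)$, we obtain
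\[
\liminf\Prob(Y_\lambda>z)\ge\Prob(Z_t>z).
\]
With \eqref{eq:up}, this proves convergence in distribution. Theorem \ref{th:random} gives the uniform integrability of every power of $Y_\lambda$.
\end{proof}

\section{Future Work}

Lemma \ref{le:void} spends two parameters on each interval. This is why Theorem \ref{th:periodic} gives the sharp mean square error only for $M\ge3$. For $M=1$ and $M=2$ the conjectured order is proved in probability, and the mean square statement remains open. It seems to require bounds on higher correlations of the state which averaging over the input does not provide.

A second direction concerns single-bit loops of order two or more, where the quantizer is overloaded. The state is then no longer a fractional part, and one would need to know how often it comes near the decision threshold.

Finally, Theorems \ref{th:every} and \ref{th:random} leave a gap between the exponent $3/2$, valid for every non-constant signal, and the exponent $2$, valid for typical ones. By \eqref{eq:weighted}, an improvement of Lemma \ref{le:BC} would narrow it. This is a question about lattice points near a curve, of the same nature as improving the bound of \cite{BC}.

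\end{document}
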